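\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\def\x{{\bf x}}
\def\a{{\bf a}}
\def\one{{\bf 1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\AT}{AT}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{Alon -- Tarsi numbers close to half the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an analytic method for finding non-zero coefficients near the
center of a graph polynomial. We prove that for a graph with average
degree $d$ and chromatic number $\chi$ the polynomial
$\prod_{uv\in E}(x_u-x_v)$ contains a monomial whose exponents differ
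from the half-degrees by $O(d^{1-c/\chi})$ on average. Thus the bound
$\Delta/2$ of Alon and Tarsi for bipartite graphs holds asymptotically
for dense graphs and for good expanders of bounded chromatic number.
The method also gives the Alon--Tarsi number of the random graph
$G(n,p)$, which is $(1/2+o(1))np$, and the bound
$\Delta/2+O(\sqrt{\log\Delta\cdot\sum\Delta_i^2})$ for a Cartesian
product of arbitrary graphs of maximum degrees $\Delta_i$.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph with $n$ vertices and maximum degree $\Delta$.
Its \emph{graph polynomial} is
$$
F_G(\x)=\prod_{uv\in E}(x_u-x_v),
$$
where the ends of each edge are taken in some fixed order. Write
$\x^\a=\prod x_v^{a_v}$. Alon and Tarsi \cite{AT} proved that if $\x^\a$
occurs in $F_G$, then $G$ can be properly colored from any lists of sizes
$a_v+1$. The \emph{Alon--Tarsi number} $\AT(G)$ is the least value of
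$1+\max a_v$ over the monomials of $F_G$. It bounds the list chromatic
number $\ch(G)$, and also its on-line version \cite{Schauz}. Clearly
\begin{equation}\label{trivial}
|E|/n+1\leqslant\AT(G)\leqslant\Delta+1.
\end{equation}
For regular graphs these bounds differ by a factor of about two, and this
factor is all that the polynomial method can gain over greedy coloring.

If $\x^\a$ occurs in $F_G$, we call the vector $\xi$ with
$\xi_v=a_v-\deg(v)/2$ a \emph{deviation} of $G$. To gain the whole factor
two we need a small deviation. A bipartite graph has one with all
$|\xi_v|\leqslant1/2$, because its polynomial has no cancellations
\cite{AT}. In a complete graph, on the contrary, every deviation has
$\|\xi\|_1=\lfloor n^2/4\rfloor$.

Beyond bipartite graphs, small deviations were found for families with a
special structure, such as powers of cycles \cite{PW}, toroidal grids
\cite{LSPG} and some complete multipartite graphs (see \cite{Sikora});
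for other Cartesian products see \cite{KM}. Petrov and Gordeev \cite{PG}
showed that if $G$ has even degrees and a deviation with
$\|\xi\|_\infty\leqslant1$, then zero is a deviation of
$G\square C_{2k}$. The question which graphs have small deviations is our
starting point.

We show that a bound on the chromatic number is enough, if the size of a
deviation is measured on average. Below $c$ and $C$ denote positive
absolute constants, not always the same.

\begin{theorem}\label{thm-main}
Every graph with $n$ vertices, average degree $d\geqslant1$ and chromatic
number $\chi$ has a deviation $\xi$ with
$$
\frac1n\sum_{v}|\xi_v|\leqslant C\,d^{\,1-c/\chi}.
$$
\end{theorem}

\begin{corollary}\label{cor-main}
Let $G$ have $n$ vertices, maximum degree $\Delta\geqslant1$ and
chromatic number $\chi$.
\begin{enumerate}
\item There is a set $S$ of at most $Cn\Delta^{-c/\chi}$ vertices with
$\AT(G-S)\leqslant\Delta/2+C\Delta^{1-c/\chi}$.
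\item $\AT(G)\leqslant\Delta/2+Cn^{1-c/\chi}$.
\item If $G$ is regular and its second largest adjacency eigenvalue is at
most $\lambda$, where $\lambda\geqslant0$, then
$\AT(G)\leqslant\Delta/2+\lambda+C\Delta^{1-c/\chi}$.
\end{enumerate}
\end{corollary}

The next two results come from the same method, and have neither an
exceptional set nor a restriction on the chromatic number.

\begin{theorem}\label{thm-product}
Let $G=G_1\square\dots\square G_m$, where $G_i$ is any graph of maximum
degree $\Delta_i$, and $\Delta=\sum\Delta_i\geqslant2$. Put
$R=16\sqrt{\ln\Delta\cdot\sum\Delta_i^2}$. Then $G$ has a deviation with
$\|\xi\|_\infty\leqslant R$. In particular,
$$
\ch(G)\leqslant\AT(G)\leqslant\Delta/2+R+1.
$$
\end{theorem}

\begin{theorem}\label{thm-random}
Suppose that $np\to\infty$ and $p\leqslant p_0$ for a fixed $p_0<1$.
Then, with probability tending to $1$,
$$
\AT(G(n,p))=(1/2+o(1))\,np.
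$$
\end{theorem}

So the lower bound in \eqref{trivial} is asymptotically correct for
almost all graphs, and for high Cartesian powers of every regular graph.

Note that the usual way to exclude cancellations, by an orientation
without odd directed cycles \cite{AT}, cannot give these results. The
strong components of such an orientation are bipartite. An induced
bipartite subgraph of the $m$-th Cartesian power of $K_r$ has degrees at
most $m$, so a component with no entering arcs contains a vertex of
outdegree at least $\Delta-m/2$, where $\Delta=(r-1)m$. The closest
general bound known to us is the bound of the form
$(1-c/\chi)\Delta+O(1)$ for on-line list coloring, due to Bradshaw and
Zeng \cite{BZ}.

We have not been able to remove the set $S$ in
Corollary~\ref{cor-main}(1): whether $\AT(G)\leqslant(1/2+o(1))\Delta$
for \emph{all} graphs of bounded chromatic number remains open. Also, our
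bounds are asymptotically sharp for the Alon--Tarsi number, while the
list chromatic number is often much smaller.

\section{Coefficients and maxima}

Let $c_\xi$ be the coefficient of $F_G$ corresponding to a deviation
$\xi$. For $z\in\mathbb C^V$ put
$$
f_G(z)=\prod_{uv\in E}2i\sin\frac{z_u-z_v}2
=\sum_\xi c_\xi e^{i\langle\xi,z\rangle}.
$$
The deviations are exactly the frequencies of this exponential sum. A sum
which has only large frequencies must grow quickly off the real subspace.
We make this precise in two ways, and later show that $f_G$ grows slowly.

For a non-zero finite sum $g(z)=\sum b_\xi e^{i\langle\xi,z\rangle}$ with
$\xi\in\mathbb R^n$ denote
$$
M_t(g)=\sup\{|g(z)|:\ |\im z_v|\leqslant t\text{ for all }v\}.
$$

\begin{lemma}\label{lem-mean}
For every $t>0$ the sum $g$ has a frequency $\xi$ with
$$
\|\xi\|_1\leqslant\frac2t\left(\ln\frac{M_t(g)}{M_0(g)}+Cn\right).
$$
\end{lemma}

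\begin{proof}
Let $\Lambda(x)=\max(0,1-|x|)$, so that
$\sum_{j\in\mathbb Z}\Lambda(x-j)=1$. Then
$g=\sum_{j\in\mathbb Z^n}g_j$, where
$$
g_j(z)=\sum_\xi b_\xi e^{i\langle\xi,z\rangle}
\prod_v\Lambda(t\xi_v-j_v).
$$
For $\epsilon=\pm1$ the function $\Lambda(x)e^{-\epsilon x}$ is Lipschitz
and compactly supported, so it equals $\int e^{ixy}\psi_\epsilon(y)\,dy$
with an integrable $\psi_\epsilon$. Choose signs $\epsilon_v$ with
$\epsilon_vj_v=|j_v|$. For real $\theta$ we get
$$
g_j(\theta)=e^{-\|j\|_1}\int_{\mathbb R^n}g(\theta+ty-it\epsilon)\,
e^{-i\langle j,y\rangle}\prod_v\psi_{\epsilon_v}(y_v)\,dy,
$$
hence $|g_j(\theta)|\leqslant C^ne^{-\|j\|_1}M_t(g)$. Let $A$ be the
least value of $\|\xi\|_1$ over the frequencies. Then $g_j=0$ unless
$\|j\|_1\geqslant tA-n$. Therefore
$$
M_0(g)\leqslant C^nM_t(g)\,e^{-(tA-n)/2}
\sum_{j\in\mathbb Z^n}e^{-\|j\|_1/2}.
$$
The last sum is at most $5^n$, and the claim follows.
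\end{proof}

A local bound on the growth controls every coordinate of the deviation.

\begin{lemma}\label{lem-uniform}
Let $\Delta\geqslant2$ and $\sigma>0$. Suppose that
$\theta\in\mathbb R^V$ satisfies
\begin{equation}\label{local}
|f_G(z)|\leqslant|f_G(\theta)|\exp(9\sigma^2t^2|S|)
\end{equation}
for all $t>0$, all $S\subset V$, and all $z$ with $|\im z_v|\leqslant t$
on $S$ and $\im z_v=0$ outside $S$. Then $G$ has a deviation with
$\|\xi\|_\infty\leqslant R=16\sigma\sqrt{\ln\Delta}$.
\end{lemma}

\begin{proof}
By \eqref{local}, $f_G(\theta)\ne0$. For $S,U\subset V$ put
$$
w(S)=\frac1{f_G(\theta)}\sum_{\xi:\ |\xi_v|>R\ \forall v\in S}
c_\xi e^{i\langle\xi,\theta\rangle},\qquad
Z(U)=\sum_{S\subset U}(-1)^{|S|}w(S).
$$
By inclusion--exclusion, $f_G(\theta)Z(V)$ is the sum of
$c_\xi e^{i\langle\xi,\theta\rangle}$ over $\|\xi\|_\infty\leqslant R$.
So it suffices to prove that $Z(V)\ne0$.

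Fix $z_v=\theta_v$ outside $S$ and regard $f_G(z)/f_G(\theta)$ as an
exponential sum in the remaining variables. It is a product of such sums
over the components of $G[S]$, so $w$ is multiplicative over these
components. It has at most $(\Delta+1)^{|S|}$ terms. Computing a Fourier
coefficient along the lines $\im z_v=\pm t$, we see that a term all of
whose frequencies exceed $R$ in modulus has a coefficient of modulus at
most $\exp((9\sigma^2t^2-Rt)|S|)$. With $t=R/(18\sigma^2)$ this gives
$$
|w(S)|\leqslant\delta^{|S|},\qquad
\delta=(\Delta+1)e^{-R^2/(36\sigma^2)}
\leqslant\frac{\Delta+1}{\Delta^7}\leqslant\frac1{2e\Delta^2}.
$$

The rest is Dobrushin's induction for polymer models (see \cite{SS}). We
show by induction on $|U|$ that
$|Z(U)|\geqslant\frac{\Delta+1}{\Delta+2}|Z(U-v)|$ for $v\in U$; since
$Z(\varnothing)=1$, this is enough. Separating the component containing
$v$, we have
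$$
Z(U)=Z(U-v)+\sum_{K}(-1)^{|K|}w(K)\,Z(U\setminus N[K]),
$$
where $K\subset U$ runs over connected sets containing $v$, and $N[K]$ is
the closed neighborhood. As $|N[K]|\leqslant(\Delta+1)|K|$, the induction
hypothesis gives $|Z(U\setminus N[K])|\leqslant e^{|K|}|Z(U-v)|$. A set
$K$ of size $j$ is the vertex set of a walk of length $2j-2$ from $v$.
Hence the sum over $K$ has modulus at most $|Z(U-v)|$ times
$$
\sum_{j\geqslant1}\Delta^{2j-2}(e\delta)^j\leqslant2e\delta
\leqslant\frac1{\Delta+2},
$$
as required.
\end{proof}

To estimate $M_t(f_G)$ we use a regularized logarithmic energy. For
$s\geqslant0$ and $\theta\in\mathbb R^V$ denote
$$
\ell_s(x)=\frac12\ln\left(4\sin^2\frac x2+4s^2\right),\qquad
\mathcal E_s(\theta)=\sum_{uv\in E}\ell_s(\theta_u-\theta_v).
$$
Since $|\sin(a+ib)|^2=\sin^2a+\sinh^2b$, we have
\begin{equation}\label{energy}
\ln|f_G(\theta)|=\mathcal E_0(\theta),\qquad
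\ln|f_G(z)|\leqslant\mathcal E_{\sinh t}(\re z)
\quad\text{if all }|\im z_v|\leqslant t.
\end{equation}
For $s>0$ put $P=P(x)=s^2/(s^2+\sin^2\frac x2)\in(0,1]$. Direct
computation gives
\begin{equation}\label{der-s}
s\,\partial_s\ell_s=P,\qquad s^2\partial_s^2\ell_s=P(1-2P),\qquad
\ell_{s/2}-\ell_s=\tfrac12\ln\left(1-\tfrac34P\right),
\end{equation}
and, for the derivative in $x$,
\begin{equation}\label{der-x}
-4s^2\ell_s''=P(1-2P)+2s^2P(1-P).
\end{equation}

\section{Graphs of bounded chromatic number}

Let $G$ be as in Theorem~\ref{thm-main}. Put
$B(s)=\max_\theta\mathcal E_s(\theta)$ and $\gamma=10^{-5}/\chi$. We are
going to prove that
\begin{equation}\label{goal}
B(s)\leqslant B(0)+2|E|\,s^{1+\gamma}\qquad\text{for all }s\geqslant0.
\end{equation}

First we get a linear bound, valid for every graph. If $s=\sinh t$, then
$$
\ell_s(x)=t+\ln|1-e^{-2t+ix}|
=t-\sum_{j\geqslant1}e^{-2jt}\,\frac{\cos jx}j.
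$$
Add to the $\theta_v$ independent random angles whose distribution is the
Poisson kernel with Fourier coefficients $e^{-|j|t}$. The expectation of
$\mathcal E_0$ at the new point is $\mathcal E_s(\theta)-t|E|$. Hence
\begin{equation}\label{linear}
B(0)\leqslant B(s)\leqslant B(0)+|E|\,s.
\end{equation}
In particular, $B$ is continuous on $[0,\infty)$. Since
$\gamma^{\gamma/2}\geqslant1/2$, inequality \eqref{linear} implies
\eqref{goal} for $s\geqslant\sqrt\gamma$.

Suppose that \eqref{goal} fails. Then $B(r)-2|E|r^{1+\gamma}$ attains its
maximum over $[0,\sqrt\gamma\,]$ at an interior point $r=s$. Let $\theta$
maximize $\mathcal E_s$. The function
$r\mapsto\mathcal E_r(\theta)-2|E|r^{1+\gamma}$ also has its maximum on
this segment at $s$. In what follows all sums are over the edges $uv$,
with $P=P(\theta_u-\theta_v)$. By \eqref{der-s}, the conditions on the
first and the second derivative at $s$ are
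\begin{equation}\label{first}
\Pi:=\sum P=2(1+\gamma)|E|s^{1+\gamma},\qquad
\sum P(1-2P)\leqslant\gamma\Pi.
\end{equation}
Comparing the values at $s/2$ and at $s$, we obtain
$$
\sum\tfrac12\ln\left(1-\tfrac34P\right)
\leqslant-\frac{1-2^{-1-\gamma}}{1+\gamma}\,\Pi
\leqslant-\frac{1-\gamma}2\,\Pi.
$$
Thus for $q(P)=\frac12P+\frac12\ln(1-\frac34P)$ we have
\begin{equation}\label{second}
\sum q(P)\leqslant\gamma\Pi/2.
\end{equation}

Now we use the coloring. The Hessian of $\mathcal E_s$ at $\theta$ is
negative semidefinite, that is,
$\sum\ell_s''(\theta_u-\theta_v)(y_u-y_v)^2\leqslant0$ for all real
$y_v$. Summing over the coordinates of unit vectors, we get
\begin{equation}\label{hessian}
\sum\ell_s''(\theta_u-\theta_v)(1-Q_{uv})\leqslant0
\end{equation}
for every positive semidefinite matrix $Q$ with unit diagonal. Send the
$\chi$ colors to the vertices of a regular simplex inscribed in the unit
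sphere of $\mathbb R^{\chi-1}$, and let $\Gamma$ be the Gram matrix of the
vectors so assigned to $V$. Then $\Gamma_{uv}=-1/(\chi-1)$ on the edges.
The function $P(x)$ is a positive multiple of a Poisson kernel, so it is
positive definite, and $P(0)=1$. By the Schur product theorem we may take
$Q_{uv}=\Gamma_{uv}P(\theta_u-\theta_v)$ in \eqref{hessian}. Together
with \eqref{der-x} this gives
$$
\sum\bigl(P(1-2P)+2s^2P(1-P)\bigr)(\chi-1+P)\geqslant0.
$$
Since $2(\chi-1+P)=(2\chi-1)-(1-2P)$ and $s^2\leqslant\gamma$, it follows
from \eqref{first} that
\begin{equation}\label{third}
\sum P(1-2P)^2\leqslant(2\chi-1)\sum P(1-2P)+4\chi s^2\Pi
\leqslant6\chi\gamma\Pi.
\end{equation}

Finally, note that
$$
q(P)+150\,P(1-2P)^2\geqslant P/50\qquad\text{for }0<P\leqslant1.
$$
Indeed, $q(P)/P$ decreases, exceeds $0.024$ at $P=0.52$ and exceeds
$-0.2$ at $P=1$, while $150(1-2P)^2\geqslant0.24$ for $P\geqslant0.52$.
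Summing over the edges and using \eqref{second} and \eqref{third}, we get
$1/50\leqslant\gamma/2+900\chi\gamma$, which is false. This proves
\eqref{goal}.

Apply Lemma~\ref{lem-mean} to $f_G$ with
$t=d^{-1/(1+\gamma)}\leqslant1$. By \eqref{energy} and \eqref{goal},
$$
\ln\frac{M_t(f_G)}{M_0(f_G)}\leqslant B(\sinh t)-B(0)
\leqslant8|E|\,t^{1+\gamma}=4n.
$$
So there is a deviation with
$\|\xi\|_1\leqslant Cn/t\leqslant Cnd^{1-\gamma/2}$, which is the claim
of Theorem~\ref{thm-main}.

\begin{remark}
The coloring was used only through the matrix $\Gamma$. Therefore $\chi$
may be replaced by the strict vector chromatic number of Karger, Motwani
and Sudan \cite{KMS}, which is the Lov\'asz number of the complement of
$G$.
\end{remark}

\section{Applications}

\subsection{Dense graphs and expanders}

Since $F_{G-S}$ divides $F_G$, every monomial of $F_G$ is divisible by a
monomial of $F_{G-S}$. Hence for a deviation $\xi$ and $h>0$ the set
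$S=\{v:\xi_v>h\}$ satisfies
\begin{equation}\label{delete}
|S|\leqslant\|\xi\|_1/h,\qquad\AT(G-S)\leqslant\Delta/2+h+1.
\end{equation}
If small sets are sparse, the deleted vertices can be returned.

\begin{lemma}\label{lem-return}
Let $S\subset V$, and suppose that every set $X$ with
$|X|\leqslant2|S|$ spans at most $D|X|/2$ edges. Then
$\AT(G)\leqslant\AT(G-S)+D$.
\end{lemma}

\begin{proof}
Start with $T=S$, and add to $T$, one at a time, vertices having more than
$D$ neighbors in $T$. Unless $S$ is empty, $|S|$ such steps would
contradict the assumption. So the process stops with
$|T|\leqslant2|S|$, and $G[T]$ is $D$-degenerate. For a suitable order of
the variables, the lexicographically leading monomial of $F_{G[T]}$ has
all exponents at most $D$. The part of $F_G$ of highest total degree in
the variables outside $T$ is
$$
\pm F_{G[T]}\cdot F_{G-T}\cdot\prod_{v\notin T}x_v^{|N(v)\cap T|}.
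$$
Here $|N(v)\cap T|\leqslant D$ and $\AT(G-T)\leqslant\AT(G-S)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-main}]
Take a deviation with $\|\xi\|_1\leqslant Cn\Delta^{1-c/\chi}$ (if $d<1$,
any deviation will do). Then \eqref{delete} with
$h=\Delta^{1-c/(2\chi)}$ gives (1). For (2) take $h=n^{1-c/(2\chi)}$ and
$D=2|S|$. In (3) every set $X$ spans at most
$(\lambda+\Delta|X|/n)|X|/2$ edges, so we may use the set $S$ from (1)
with $D=\lambda+2\Delta|S|/n$.
\end{proof}

\subsection{Cartesian products}

Here we need an estimate of the growth which is quadratic in $t$ and
holds for every graph. Its one-variable prototype is the inequality
$|g(x+iy)|\leqslant M_0(g)\cosh ky$ of Duffin and Schaeffer \cite{DS} for
a real trigonometric polynomial of degree $k$.

\begin{proposition}\label{prop-growth}
Let $H$ be a graph of maximum degree at most $D$. If
$|\im z_v|\leqslant t$ on a set $S$ and $\im z_v=0$ outside $S$, then
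$$
|f_H(z)|\leqslant M_0(f_H)\exp(9D^2t^2|S|).
$$
\end{proposition}

\begin{proof}
We may assume $D\geqslant1$. All frequencies of $f_H$ lie in
$[-D/2,D/2]$ in each variable, so the maximum principle gives
$|f_H(z)|\leqslant M_0(f_H)e^{Dt|S|/2}$. This suffices if
$Dt\geqslant1/5$. Let $Dt<1/5$, put
$\beta=2\sinh^2t\leqslant9t^2/4$, and define
$$
W(S)=\max_{|x_v|=1}\ \prod_{uv\in E(H)}
\bigl(|x_u-x_v|^2+\beta\,|\{u,v\}\cap S|\bigr).
$$
Then $|f_H(z)|^2\leqslant W(S)$ and $W(\varnothing)=M_0(f_H)^2$. As
$4\beta D^2\leqslant9D^2t^2<1/2$, and $1-y\geqslant e^{-2y}$ on
$[0,1/2]$, it remains to show that
\begin{equation}\label{step}
W(S-v)\geqslant(1-4\beta D^2)\,W(S)\qquad\text{for }v\in S.
\end{equation}

Take a point $\x$ at which $W(S)$ is attained. Since
$|x_v-rx_u|^2=r|x_v-x_u|^2+(1-r)^2$, the factor $b_u$ of an edge $uv$ can
be written as $|x_v-r_ux_u|^2/r_u$ with $0<r_u<1$. The modulus of the
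polynomial $\pi(x)=\prod_{u\in N(v)}(x-r_ux_u)$ on the unit circle is
maximal at $x_v$. By Bernstein's inequality, $|\pi'/\pi|\leqslant D$ and
$|\pi''/\pi|\leqslant D^2$ at this point. For $w_u=x_v/(x_v-r_ux_u)$ this
gives
$$
\Bigl|\sum w_u\Bigr|\leqslant D,\qquad
\Bigl|\sum w_u^2\Bigr|=|(\pi'/\pi)^2-\pi''/\pi|\leqslant2D^2.
$$
All $\re w_u$ are positive, so $\sum(\re w_u)^2\leqslant D^2$, and
$$
\sum\frac1{b_u}\leqslant\sum|w_u|^2
=2\sum(\re w_u)^2-\re\sum w_u^2\leqslant4D^2.
$$
Removing $v$ from $S$ multiplies the product at $\x$ by
$\prod(1-\beta/b_u)\geqslant1-4\beta D^2$. This proves \eqref{step}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-product}]
Let $\theta^i$ maximize $|f_{G_i}|$ over real points. For a vertex
$v=(v_1,\dots,v_m)$ of $G$ put $\theta_v=\sum_i\theta^i_{v_i}$. Up to
sign, $f_G$ is the product of the functions $f_{G_i}$ over all fibers in
all directions $i$. On a fiber in direction $i$ the vector $\theta$
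differs from $\theta^i$ by a constant, so $\theta$ maximizes all these
factors simultaneously. Apply Proposition~\ref{prop-growth} to each
fiber. Every vertex lies in one fiber in each direction, so we obtain
\eqref{local} with $\sigma^2=\sum\Delta_i^2$. It remains to use
Lemma~\ref{lem-uniform}.
\end{proof}

Even cycles turn this into an exact result. For $r=1$ the next
proposition is the theorem of Petrov and Gordeev \cite{PG}, and the proof
is a variant of their trace argument.

\begin{proposition}
Let $G$ have even degrees and a deviation with
$\|\xi\|_\infty\leqslant r$, where $r\geqslant1$ is an integer. Then
$G\square C_{2k}$ has a deviation with $\|\cdot\|_\infty\leqslant r-1$.
\end{proposition}

\begin{proof}
Put $\eta_v=\xi_v-\operatorname{sign}\xi_v$ and
$\Phi(X,Y)=c_{\eta+\one_X-\one_Y}$ for $X,Y\subset V$, where $c$ is
extended by zero. This real matrix is non-zero. Consider the coefficient
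of $F_{G\square C_{2k}}$ corresponding to the vector equal to
$(-1)^j\eta$ on the $j$-th copy of $G$. In the product
$\prod_v(x_v^{j+1}-x_v^j)$ let $X_j$ be the set of those $v$ for which
$x_v^j$ is chosen. Then the $j$-th copy contributes
$\Phi(X_{j-1},X_j)$ for even $j$. For odd $j$ it contributes
$(-1)^{|E|}\Phi(X_j,X_{j-1})$, because $c_{-\xi}=(-1)^{|E|}c_\xi$. By
homogeneity $\Phi(X,Y)\ne0$ forces $|Y|-|X|=\sum\eta_v$, so the sign
$(-1)^{\sum|X_j|}$ is the same in all non-zero terms. The coefficient
equals $\pm\tr(\Phi\Phi^T)^k\ne0$.
\end{proof}

\begin{corollary}
Let $G$ and $R$ be as in Theorem~\ref{thm-product}, with $G$ regular of
even degree. If $H$ is the Cartesian product of $G$ and at least $R$ even
cycles, then $\AT(H)=\Delta(H)/2+1$.
\end{corollary}

\subsection{Random graphs}

The chromatic number of $G(n,p)$ is too large for
Theorem~\ref{thm-main}. Instead of taking the maximum point of $|f_G|$,
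we place large independent sets at the vertices of a regular polygon, and
keep them there by the following weight.

\begin{lemma}\label{lem-weight}
For $\kappa,m\geqslant1$ there is a trigonometric polynomial $w$ of degree
at most $C\kappa m$ with $w(0)=1$ and
$$
\ln|w(x+iy)|\leqslant C\kappa-\kappa(m|x|)^{2/3}
\qquad\text{for }|x|\leqslant\pi,\ |y|\leqslant1/m.
$$
\end{lemma}

\begin{proof}
Let $w(z)=\prod_{1\leqslant2^j\leqslant m}\cos^{2N_j}(2^{j-1}z)$ with
$N_j=\lceil10\kappa(m/2^j)^{2/3}\rceil$. Its degree is
$\sum2^jN_j\leqslant C\kappa m$. For $|b|\leqslant1/2$ we have
$$
|\cos(a+ib)|^2=\cosh^2b-\sin^2a\leqslant\exp(2|b|-\tfrac12\sin^2a),
$$
so $\ln|w(x+iy)|\leqslant C\kappa-\frac12\sum N_j\sin^2(2^{j-1}x)$. This
suffices for $|x|\leqslant\pi/m$. Otherwise keep the term with
$\pi/2<2^j|x|\leqslant\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-random}]
The lower bound follows from \eqref{trivial}. Put $d=np$. Fix a small
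$\eta>0$, then a large $\alpha$, then a large integer $K$, and let
$n\to\infty$. Constants $C$ remain absolute.

\emph{Step 1: the configuration.} Let $h=\lceil\alpha/p\rceil$, so that
$\alpha\leqslant hp\leqslant2\alpha$. Split all but fewer than $Kh=o(n)$
vertices into \emph{blocks} of size $Kh$. In each block make
$\lfloor(1-\eta)K\rfloor$ attempts to find an independent set of size $h$
by the greedy algorithm (cf.\ \cite{GM}): scan the remaining vertices,
accept those having no neighbor accepted in this attempt, stop at $h$
vertices, and remove the accepted vertices whether or not the attempt
succeeded. Pairs of remaining vertices are never exposed, and at least
$\eta Kh$ vertices remain. The expected number of vertices scanned in an
attempt is at most $h(1-p)^{-h}\leqslant he^{2\alpha/(1-p_0)}$, so for
large $K$ the attempt fails with probability at most $\eta$.

The blocks are independent and their number tends to infinity. Hence,
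with probability $1-o(1)$, we find $m$ disjoint independent sets of size
$h$, called \emph{classes}, with $K\mid m$, whose union $U$ has at least
$(1-4\eta)n$ vertices. Note that $m\to\infty$ and
$m\leqslant d/\alpha$. The edges between different blocks are still
independent of this choice.

Number the classes from $0$ to $m-1$ block by block, and give the
vertices of the class $jK+k$, where $0\leqslant k<K$, the angle
$\theta_v=2\pi(k/K+j/m)$. The classes occupy the vertices of a regular
$m$-gon, and two classes of one block are at distance at least $\pi/K$.
All distances are measured on $\mathbb R/2\pi\mathbb Z$.

\emph{Step 2: the energy as a count of edges in arcs.} Put
$t=\alpha^{-0.1}/m$ and $\ell=\ell_{\sinh t}$. By \eqref{der-x}, $\ell$
is convex on an initial segment of $[0,\pi]$ of length $(2+o(1))t$ and
concave on the rest, and $-\ell''(r)\leqslant C/r^2$. Also
$\ell'(\pi)=0$. For $|x|\leqslant\pi$ define
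$$
L(x)=\ell(\pi)-\int_{10t}^\pi(r-|x|)_+\,(-\ell''(r))\,dr.
$$
Thus $L=\ell$ for $|x|\geqslant10t$, and on $[0,10t]$ the function $L$ is
the tangent to $\ell$ at $10t$. We have $L\geqslant\ell$ everywhere,
because $L(0)-\ell(0)\to\frac12\ln26-\frac{25}{26}>0$. For
$\varphi\in\mathbb R^U$ let
$\mathcal L(\varphi)=\sum L(\varphi_u-\varphi_v)$, summed over the edges
of $G[U]$. Denote by $e(X)$ the number of edges inside $X$. Then
$$
\mathcal L(\varphi)-\mathcal L(\theta)
=\int\bigl(e(\theta^{-1}I)-e(\varphi^{-1}I)\bigr)\,d\nu(I),
$$
where $I=[a,a+r)$ runs over arcs with $10t\leqslant r\leqslant\pi$, and
$d\nu=-\ell''(r)\,dr\,da$. The total mass of $\nu$ is at most $C/t$.

Write $e=p\,e^*+b_0+b$. Here $e^*(X)$ counts the pairs in $X$ lying in
different classes, and $b_0(X)$ and $b(X)$ are the sums of
$\one_{uv\in E}-p$ over those of these pairs which lie in one block and
in different blocks, respectively. Put $x_v=\dist(\varphi_v,\theta_v)$.
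We bound the three contributions to
$\mathcal L(\varphi)-\mathcal L(\theta)$ for all $\varphi$ at once.

The contribution of $e^*$ is non-positive. Indeed, $e^*(X)$ is $h^2$
times the average of $\binom{|X\cap T|}2$ over the transversals $T$ of
the classes. For fixed $T$ and $r$ the integer $|\varphi^{-1}I\cap T|$
has mean $mr/2\pi$ over $a$. For $\varphi=\theta$ it takes only the
nearest integer values, so by convexity the mean of the binomial
coefficient is then minimal.

For a pair occurring in $b_0$ the value of $L$ changes by at most
$CK(x_u+x_v)\ln(1/t)$: if $x_u+x_v\leqslant\pi/2K$, use the bound on
$L'$, and otherwise the total oscillation of $L$. So the contribution of
$b_0$ is at most $\sum y_vx_v$, where $y_v=CK\ln(1/t)(D_v+2\alpha K)$ and
$D_v$ is the degree of $v$ in its block. Now
$y_vx_v\leqslant(mx_v)^{2/3}+Cy_v^2m^{-2/3}$, and $\mathbb ED_v^2$ is
bounded. With probability $1-o(1)$ this contribution is at most
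\begin{equation}\label{inblock}
\sum_v(mx_v)^{2/3}+o(n).
\end{equation}

\emph{Step 3: the contribution of $b$.} Condition on the edges inside
the blocks. For an arc $I$ of length $r$ put $X=\theta^{-1}I$,
$\rho_v=1+mr+m\dist(\theta_v,I)$, and
$$
Y(I)=\max_{J\subset U}Y_J,\qquad
Y_J=b(X)-b(X\triangle J)-\alpha^{0.6}\sum_{v\in J}\rho_v^{0.6}.
$$
Note that $Y(I)\geqslant Y_\varnothing=0$. We claim that
\begin{equation}\label{arc}
\mathbb E\,Y(I)\leqslant Ch\sqrt\alpha.
\end{equation}
Fix an integer $N$, consider the sets $J$ with
$\lceil1+mr+|J|/h\rceil=N$, and let $\lambda=\alpha^{-1/2}N^{-0.4}$. As
$|X\cup J|\leqslant hN$, the difference $b(X)-b(X\triangle J)$ is a sum
of at most $hN|J|$ independent terms $\pm(\one_{uv\in E}-p)$. Hence
$$
\mathbb E\,e^{\lambda(b(X)-b(X\triangle J))}
\leqslant e^{\lambda^2phN|J|}\leqslant e^{2N^{0.2}|J|}.
$$
For every $y$, at most $hy$ vertices have $\rho_v\leqslant y$. So at least
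half of the vertices of $J$ satisfy
$\rho_v\geqslant\max(1+mr,|J|/2h)\geqslant N/4$, and
$\sum_J\rho_v^{0.6}\geqslant N^{0.6}|J|/5$. For large $\alpha$ it follows
that
$$
\lambda\alpha^{0.6}\sum_{v\in J}\rho_v^{0.6}
\geqslant3N^{0.2}|J|+\sum_{v\in J}(\rho_v/N)^{0.6}.
$$
Thus $\mathbb Ee^{\lambda Y_J}\leqslant\prod_{v\in J}\mu_v$, where
$\mu_v=\exp(-N^{0.2}-(\rho_v/N)^{0.6})$, and
$\sum_{v\in U}\mu_v\leqslant ChNe^{-N^{0.2}}$. By Jensen's inequality,
the expected maximum of $0$ and of these $Y_J$ is at most
$$
\lambda^{-1}\ln\prod_{v\in U}(1+\mu_v)
\leqslant Ch\sqrt\alpha\,N^{1.4}e^{-N^{0.2}}.
$$
Summation over $N$ proves \eqref{arc}. Consequently
$\Omega=\int Y(I)\,d\nu$ has expectation at most
$Ch\sqrt\alpha/t\leqslant C\alpha^{0.6}n$.

Now take $J=\theta^{-1}I\triangle\varphi^{-1}I$. For a given $r$, a vertex
$v$ belongs to $J$ for a set of $a$ of measure at most $2\min(r,x_v)$,
and then $\dist(\theta_v,I)\leqslant x_v$. Splitting the integral at
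$r=x_v+1/m$, we find
$$
\int_{10t}^\pi\min(r,x_v)(1+mr+mx_v)^{0.6}\,\frac{dr}{r^2}
\leqslant C\ln\alpha\cdot(1+mx_v)^{2/3}.
$$
So the contribution of $b$ is at most
$\Omega+C\alpha^{0.6}\ln\alpha\sum_v(1+mx_v)^{2/3}$. Together with
\eqref{inblock} this gives, for $\kappa=\alpha^{0.7}$ and all $\varphi$,
\begin{equation}\label{stable}
\mathcal L(\varphi)\leqslant\mathcal L(\theta)+\Omega+\kappa n
+\kappa\sum_v(mx_v)^{2/3}.
\end{equation}

\emph{Step 4: a small deviation.} The ends of an edge of $G[U]$ are at
distance $\delta\geqslant2\pi/m>10t$ in $\theta$, and
$0\leqslant L(\delta)-\ell_0(\delta)\leqslant Ct^2/\delta^2$. So in
$\mathcal L(\theta)-\ln|f_{G[U]}(\theta)|$ the edges inside blocks
contribute $o(n)$ with probability $1-o(1)$, and the other edges
contribute at most $Cnph(mt)^2\leqslant C\alpha^{0.8}n$ in expectation.

Let $g(z)=f_{G[U]}(z)\prod_{v\in U}w(z_v-\theta_v)$, with $w$ from
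Lemma~\ref{lem-weight}. Then $M_0(g)\geqslant|f_{G[U]}(\theta)|$. By
\eqref{energy}, \eqref{stable} and Markov's inequality,
$$
\ln\frac{M_t(g)}{M_0(g)}\leqslant\alpha^{0.85}n
$$
with probability at least $1-C\alpha^{-0.05}-o(1)$. In this case
Lemma~\ref{lem-mean} gives a frequency of $g$ of $\ell_1$-norm at most
$C\alpha^{0.95}mn$. It differs from a deviation $\xi$ of $G[U]$ by at
most $C\kappa m$ in each coordinate. Hence
$\|\xi\|_1\leqslant C\alpha^{-0.05}dn\leqslant\eta^2dn$.

\emph{Step 5: the remaining vertices.} Let $S$ consist of the vertices
outside $U$, those with $\xi_v>\eta d$, and those of degree greater than
$(1+\eta)d$. With probability $1-o(1)$ there are $o(n)$ vertices of the
last kind. So, as in \eqref{delete},
$$
|S|\leqslant6\eta n,\qquad\AT(G-S)\leqslant(1/2+2\eta)d+1.
$$
The probability that some set of $j\leqslant12\eta n$ vertices spans more
than $50\eta dj$ edges is at most
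$$
\sum_{1\leqslant j\leqslant12\eta n}
\left(\frac{en}j\left(\frac{ej}{100\eta n}\right)^{50\eta d}\right)^j
=o(1).
$$
By Lemma~\ref{lem-return} with $D=100\eta d$, we get
$\AT(G)\leqslant(1/2+102\eta)d+1$ with probability at least
$1-C\alpha^{-0.05}-o(1)$. Since $\eta$ is arbitrarily small and $\alpha$
is arbitrarily large, the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT}
N.~Alon and M.~Tarsi.
\newblock Colorings and orientations of graphs.
\newblock {\em Combinatorica}, 12(2):125--134, 1992.

\bibitem{BZ}
P.~Bradshaw and J.~Zeng.
\newblock Preprint on the paintability of graphs of bounded chromatic
number (quoted from memory; not used in the proofs).

\bibitem{DS}
R.~J. Duffin and A.~C. Schaeffer.
\newblock On some inequalities of S.~Bernstein and W.~Markoff for
derivatives of polynomials.
\newblock {\em Bulletin of the American Mathematical Society},
44:289--297, 1938.

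\bibitem{GM}
G.~R. Grimmett and C.~J.~H. McDiarmid.
\newblock On colouring random graphs.
\newblock {\em Mathematical Proceedings of the Cambridge Philosophical
Society}, 77:313--324, 1975.

\bibitem{KMS}
D.~Karger, R.~Motwani, and M.~Sudan.
\newblock Approximate graph coloring by semidefinite programming.
\newblock {\em Journal of the ACM}, 45(2):246--265, 1998.

\bibitem{KM}
H.~Kaul and J.~A. Mudrock.
\newblock On the Alon--Tarsi number and chromatic-choosability of
Cartesian products of graphs.
\newblock {\em Electronic Journal of Combinatorics}, 26(1):P1.3, 2019.

\bibitem{LSPG}
Z.~Li, Z.~Shao, F.~Petrov, and A.~Gordeev.
\newblock The Alon--Tarsi number of a toroidal grid.
\newblock {\em European Journal of Combinatorics}, 111:103697, 2023.

\bibitem{PG}
F.~Petrov and A.~Gordeev.
\newblock Alon--Tarsi numbers of direct products.
\newblock {\em arXiv preprint}, 2020.

\bibitem{PW}
A.~Prowse and D.~R. Woodall.
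\newblock Choosability of powers of circuits.
\newblock {\em Graphs and Combinatorics}, 19:137--144, 2003.

\bibitem{Schauz}
U.~Schauz.
\newblock Flexible color lists in Alon and Tarsi's theorem, and time
scheduling with unreliable participants.
\newblock {\em Electronic Journal of Combinatorics}, 17:R13, 2010.

\bibitem{SS}
A.~D. Scott and A.~D. Sokal.
\newblock The repulsive lattice gas, the independent-set polynomial, and
the Lov\'asz local lemma.
\newblock {\em Journal of Statistical Physics}, 118:1151--1261, 2005.

\bibitem{Sikora}
W.~Sikora.
\newblock An Alon--Tarsi analogue of Ohba's theorem.
\newblock {\em arXiv preprint arXiv:2611.37757}, 2026.

\end{thebibliography}

\end{document}
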